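\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Theorem}{Theorem}
\newtheorem{Note}{Note}
\newcommand{\ep}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Rem}{\mathrm{Rem}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{Wilson surfaces on the blow-up and\\ a recursion for elliptic genera of strings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove blow-up equations for the fundamental Wilson surface of the six-dimensional $SU(N)$ theory with $2N$ flavors, for every $N$ and any number of strings. We deduce a closed recursion which computes all elliptic genera of this theory from the elliptic genus of one string. The case $N=1$ is the theory of M-strings.
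\end{abstract}

\section{Introduction}
\subsection{}
Blow-up equations were introduced by H.~Nakajima and K.~Yoshioka in their proof of Nekrasov's conjecture \cite{NY1}. They express an instanton partition function of $\mathbb{C}^2$ as a bilinear combination of the partition functions of the two charts of the blown-up plane. Elliptic versions of these equations were proposed by J.~Gu, B.~Haghighat, A.~Klemm, K.~Sun and X.~Wang for the elliptic genera of strings in six-dimensional theories \cite{G1,G3,G4}. They have become one of the main tools for computing such genera.

H.-C.~Kim, M.~Kim and S.-S.~Kim proposed that the equations persist when a Wilson loop, or in six dimensions a Wilson surface, is placed at a fixed point of the exceptional curve \cite{KKK}. See \cite{LWZ} for recent developments in five dimensions. In six dimensions the proposal rests on physical arguments and on computations for small numbers of strings.

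\subsection{}
We consider the theory attached to a $(-2)$-curve with gauge group $SU(N)$. Its elliptic genera $E_n$ are sums over $N$-tuples of Young diagrams \cite{M1,M2}. Its fundamental Wilson surface $\cW_n(x)$ is the elliptic $qq$-character \cite{Nek,KP,AKKS}.

In Theorem \ref{main} we prove the blow-up equations for $\cW_n(x)$, with the insertion at either fixed point, for all $N$ and $n$. The equation without insertion, stated in \cite{G3,G4}, is obtained along the way.

Our second result concerns the strength of these equations. At order $n$, the equations without insertion give two linear relations, for a fixed flux, among three unknown values of $E_n$. For this reason the theories on a $(-2)$-curve belong to the class for which \cite{G4} has no recursion formula, and they are solved there by series expansions. In Theorem \ref{rec} we show that Wilson surfaces close the system for all $n\ge2$, and we solve it. As an application we derive the reflection symmetry of the elliptic genera.

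We treat one curve and one insertion. Theories on other curves, and simultaneous insertions at both fixed points, are not covered by our results.

\subsection{}
The proof follows the chain of moduli spaces of perverse coherent sheaves which joins the plane to its blow-up \cite{NY2,NY3}. We need only the torus fixed points of these spaces, which were described by marked Young diagrams in \cite{NY2}; see also \cite{FHK}. We work directly with their characters and prove the facts we use. The contribution of each wall is a sum of residues of an elliptic function, and so it vanishes. This mechanism is familiar from the wall-crossing invariance of elliptic genera \cite{Liu}.

A Wilson surface at a general position $x$ creates additional poles, and the residue argument does not apply to it. We show that these poles cancel at $N$ special positions, determined by the masses. Both sides of the equation are theta functions of degree $N$ in $x$, so these positions are enough.

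\section{Elliptic genera and Wilson surfaces}
\subsection{}
Fix $\tau$ in the upper half-plane and put $\Lambda=\mathbb{Z}+\tau\mathbb{Z}$. Let $\theta$ be the odd Jacobi theta function. It has simple zeros on $\Lambda$, and
$$
\theta(u+1)=-\theta(u),\qquad \theta(u+\tau)=-e^{-\pi i\tau-2\pi iu}\,\theta(u).
$$
A {\it character} is an element $A=\sum n_ue^u$ of the integral group ring of $\mathbb{C}$. Here $e^u$ is a formal symbol, and the $u$ with $n_u\ne0$ are the {\it weights} of $A$. We call $A$ {\it effective} if all $n_u\ge0$. We put
$$
A^*=\sum n_ue^{-u},\quad \rk A=\sum n_u,\quad c_1(A)=\sum n_uu,\quad \ch_2(A)=\tfrac12\sum n_uu^2
$$
and $\Theta(A)=\prod\theta(u)^{n_u}$. Note that
$$
\ch_2(AB)=\rk A\,\ch_2(B)+c_1(A)c_1(B)+\ch_2(A)\rk B.
$$

\begin{Lemma}\label{quasi}
{\it Suppose that the weights of $A=A(v)$ are affine functions of $v$ with integer slopes. Let $q(v)=\ch_2(A(v))$. Under $v\to v+1$ the function $\Theta(A)$ is multiplied by $(-1)^{q''}$. Under $v\to v\pm\tau$ it is multiplied by
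$$
(-1)^{q''}\exp\big(-2\pi i\,(q(v\pm\tau)-q(v))/\tau\big).
$$}
\end{Lemma}
\begin{proof}
The statement is additive in $A$. For one weight of slope $k$ it follows from $\theta(u+k\tau)=(-1)^ke^{-\pi ik^2\tau-2\pi iku}\theta(u)$ and $k\equiv k^2 \bmod 2$.
\end{proof}

For $b\in\mathbb{C}$ let $\cH_b$ be the space of entire functions with
\begin{equation}\label{Hb}
F(z+1)=F(z),\qquad F(z+\tau)=e^{-2\pi i(2z+\tau-b)}F(z).
\end{equation}
It has dimension two, and it contains the functions
\begin{equation}\label{fbu}
F_{b,u}(z)=\theta(z-u)\,\theta(z+u-b),\qquad u\in\mathbb{C}.
\end{equation}

\subsection{}
The parameters of the theory are $p=(\ep_1,\ep_2,a_1,\dots,a_N,m_1,\dots,m_{2N})$. With $\ep=\ep_1+\ep_2$, they satisfy
\begin{equation}\label{con}
\sum_\alpha a_\alpha=0,\qquad \sum_f m_f=-N\ep .
\end{equation}
All our identities are between meromorphic functions on the space (\ref{con}). We may therefore assume that $p$ is generic: an integer combination of the parameters lies in $\Lambda$ only if it vanishes by (\ref{con}). We write
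$$
t_s=e^{\ep_s},\quad t=t_1t_2,\quad P=(1-t_1)(1-t_2),\quad W=\sum e^{a_\alpha},\quad M=\sum e^{m_f}.
$$
Then $P^*=P/t$ and $\rk P=c_1(P)=0$. For any character $V$ we define
\begin{align*}
S(V)&=W-PV,\\
T(V)&=\frac{W^*W-S(V)^*S(V)}{P}=W^*V+t^{-1}V^*W-t^{-1}PV^*V .
\end{align*}

The boxes of a Young diagram are pairs $(i,j)$ with $i,j\ge0$, where $j$ is the number of the row. Let $Y=(Y_1,\dots,Y_N)$ be a tuple of diagrams. A box $(i,j)\in Y_\alpha$ has weight $a_\alpha+i\ep_1+j\ep_2$. We identify a set of boxes with the character given by their weights. If $\Add$ and $\Rem$ are the sets of addable and removable boxes of $Y$, then
\begin{equation}\label{addrem}
S(Y)=\Add-t\,\Rem .
\end{equation}
The box $(i+1,j+1)$ is not addable when $(i,j)$ is removable. Hence the weights of $\Rem$ and of $t^{-1}\Add$ are all distinct modulo $\Lambda$. By Theorem 2.11 in \cite{NY1}, the character $T(Y)$ is effective and its weights are nonzero expressions $a_\alpha-a_\gamma+i\ep_1+j\ep_2$.

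\begin{Definition}
{\it Put $Z(Y)=\Theta(M^*Y-T(Y))$. The elliptic genus of $n$ strings and the Wilson surface are
\begin{align}
E_n(p)&=\sum_{|Y|=n}Z(Y),\nonumber\\
\cW_n(x;p)&=\sum_{|Y|=n}Z(Y)\,\Theta\big(e^{-x}S(Y)\big)+\sum_{|Y|=n-1}Z(Y)\,\Theta\big(t^{-1}e^{x}(M-S(Y))^*\big).\label{wil}
\end{align}}
\end{Definition}

In particular $E_0=1$, $\cW_0=\omega(x):=\prod_\alpha\theta(a_\alpha-x)$, and
\begin{equation}\label{E1}
E_1=\frac{1}{\theta(\ep_1)\theta(\ep_2)}\sum_\alpha\frac{\prod_f\theta(a_\alpha-m_f)}{\prod_{\gamma\ne\alpha}\theta(a_\alpha-a_\gamma)\,\theta(a_\gamma-a_\alpha-\ep)} .
\end{equation}

\subsection{}
The next lemma is the regularity of the $qq$-character \cite{Nek,KP}. We include the proof to fix the signs.

\begin{Lemma}\label{reg}
{\it The function $\cW_n(x;p)$ is entire in $x$ and has the same quasiperiods as $\theta(x)^N$.}
\end{Lemma}
\begin{proof}
By (\ref{con}), both $\ch_2(e^{-x}S(Y))$ and $\ch_2(t^{-1}e^x(M-S(Y))^*)$ equal $Nx^2/2$ plus a constant. Lemma \ref{quasi} gives the quasiperiods.

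By (\ref{addrem}), the terms of (\ref{wil}) have simple poles at $x=u+\ep$. Here $u$ is the weight of a removable box in the first sum, and of an addable box in the second. We pair the term $Y'=Y+e^u$ of the first sum with the term $Y$ of the second. From the definition of $T$,
$$
T(Y')-T(Y)=e^uS(Y)^*+t^{-1}e^{-u}S(Y').
$$
It follows that the characters
$$
M^*Y'-T(Y')+e^{-x}S(Y')\quad\text{and}\quad M^*Y-T(Y)+t^{-1}e^x(M-S(Y))^*
$$
coincide at $x=u+\ep$. The singular factors of the two terms are $\theta(u+\ep-x)^{-1}$ and $\theta(x-u-\ep)^{-1}$. So the residues cancel.
\end{proof}

\section{Wall-crossing on the blow-up}
\subsection{}
A framed sheaf on the blown-up plane is encoded by the first cohomology of its twists by the exceptional curve. The following definition records the characters of these spaces.

\begin{Definition}
{\it A tower is a sequence of characters $(V_k)_{k\in\mathbb{Z}}$ with
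$$
V_{k+1}-(t_1+t_2)V_k+tV_{k-1}=W.
$$
We put $D_k=V_k-V_{k-1}$. A tower has charge $n$ if $\rk D_0=0$ and $\rk V_0=n$.}
\end{Definition}

A tower is determined by any pair $(V_k,D_k)$, and its defining relation reads
\begin{equation}\label{Drec}
D_{k+1}=tD_k+S(V_k).
\end{equation}
Thus it has charge $n$ if and only if, for some $k$,
\begin{equation}\label{ranks}
\rk D_k=kN,\qquad \rk V_k=n+Nk(k+1)/2 .
\end{equation}
For the two charts $s=1,2$ we put
$$
P_1=(1-t_1)(1-t_2/t_1),\qquad P_2=(1-t_1/t_2)(1-t_2),\qquad C_s=t\,(t_s^{-1}-1).
$$

\begin{Lemma}\label{tower}
{\it For every tower there are unique characters $S_1,S_2$ such that
\begin{equation}\label{loc}
V_k=\frac WP-\sum_s\frac{t_s^kS_s}{P_s}\quad\text{for all }k.
\end{equation}
For every $k$ they satisfy $t_s^kS_s=S(V_k)-C_sD_k$ and
\begin{equation}\label{That}
\widehat T:=\frac{W^*W}{P}-\sum_s\frac{S_s^*S_s}{P_s}=T(V_k)-t^{-1}D_k^*D_{k+1}.
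\end{equation}}
\end{Lemma}
\begin{proof}
Uniqueness holds because $t_1\ne t_2$. The right side of (\ref{loc}) satisfies the tower relation for any $S_1,S_2$. We use the identities
$$
\sum_s\frac1{P_s}=\sum_s\frac{t_s^{-1}}{P_s}=\frac1P,\qquad \sum_s\frac{C_s}{P_s}=0,\qquad \sum_s\frac{t_s^{-1}C_s}{P_s}=-1,
$$
$$
\sum_s\frac{C_s^*}{P_s}=-\frac1t,\qquad \sum_s\frac{C_s^*C_s}{P_s}=1 .
$$
Set $S_s=S(V_0)-C_sD_0$. The first line gives (\ref{loc}) for $k=0,-1$, hence for all $k$. The two lines together give
\begin{equation}\label{That0}
\widehat T=T(V_0)-t^{-1}D_0^*S(V_0)-D_0^*D_0 .
\end{equation}
By (\ref{Drec}) this is (\ref{That}) for $k=0$. Shifting the index of the tower by $k$ multiplies $S_s$ by $t_s^k$ and does not change $\widehat T$. This proves the formulas for all $k$.
\end{proof}

\subsection{}
\begin{Definition}
{\it A tower has level $k\ge0$ if $V_k$ is a tuple $Y$ of Young diagrams and $D_k$ is a set of removable boxes of $Y$.}
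\end{Definition}

By (\ref{ranks}), there are finitely many towers of given level and charge. Towers of level $0$ and charge $n$ have $D_0=0$, so they are simply tuples $Y$ with $|Y|=n$. We now describe the towers of large level.

For $\kappa\in\mathbb{Z}$ let $L(\kappa)=1/P-\sum_st_s^\kappa/P_s$. Explicitly,
\begin{equation}\label{L}
L(\kappa)=\sum_{i,j\ge0,\ i+j<\kappa}t_1^it_2^j\quad(\kappa\ge0),\qquad L(-\kappa-1)=t^{-1}L(\kappa)^* .
\end{equation}
For a single diagram $Y$, let $[Y]_1$ and $[Y]_2$ be the sum $\sum_{(i,j)\in Y}q_1^iq_2^j$ evaluated at $(q_1,q_2)=(t_1,t_2/t_1)$ and at $(t_1/t_2,t_2)$ respectively. Let $\lambda\in\mathbb{Z}^N$ with $\sum\lambda_\alpha=0$, and let $Y^1,Y^2$ be $N$-tuples of diagrams. They define the tower
\begin{equation}\label{big}
V_k=\sum_\alpha e^{a_\alpha}\Big(L(\lambda_\alpha+k)+\sum_st_s^{\lambda_\alpha+k}[Y^s_\alpha]_s\Big).
\end{equation}
Its charge is $|\lambda|^2/2+|Y^1|+|Y^2|$, where $|\lambda|^2=\sum\lambda_\alpha^2$.

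\begin{Lemma}\label{stab}
{\it For $k\ge3n$, formula (\ref{big}) is a bijection from the triples $(\lambda,Y^1,Y^2)$ of charge $n$ to the towers of level $k$ and charge $n$.}
\end{Lemma}
\begin{proof}
First consider one diagram with row lengths $y_0\ge y_1\ge\dots$ and with $\kappa$ marked removable boxes, lying in rows $j_1<\dots<j_\kappa$. Put
$$
\nu_j=y_j-\#\{h:j_h\ge j\},\qquad \rho_i=j_{\kappa-i}-(\kappa-i-1)\quad(0\le i<\kappa).
$$
This is a bijection from such marked diagrams to pairs of partitions $(\nu,\rho)$ in which $\rho$ has at most $\kappa$ parts. The diagram has $\kappa(\kappa+1)/2+e$ boxes, where $e=|\nu|+|\rho|$.

Suppose that $\kappa\ge e$, and let $l$ be the number of nonzero parts of $\rho$. Then the rows $j<\kappa-l$ are marked, and $\nu_j=0$ for $j\ge\kappa-l$. So the diagram is the staircase $L(\kappa)$ with row $j$ lengthened by $\nu_j$ and column $i$ lengthened by $\rho_i$. The marks are at the ends of the first $\kappa-l$ rows and of the first $l$ columns. Let $Y^1$ have rows $\nu_j$ and let $Y^2$ have columns $\rho_i$. The character of the diagram is then
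$$
L(\kappa)+t_1^\kappa[Y^1]_1+t_2^\kappa[Y^2]_2 .
$$
Removing the marked boxes replaces $\kappa$ by $\kappa-1$ in this expression.

Now take a tower of level $k$ and charge $n$. Let its $\alpha$-th diagram have $\kappa_\alpha=k+\lambda_\alpha$ marked boxes and $\kappa_\alpha(\kappa_\alpha+1)/2+e_\alpha$ boxes in all. By (\ref{ranks}), $\sum\lambda_\alpha=0$ and $|\lambda|^2/2+\sum e_\alpha=n$. Hence $\kappa_\alpha\ge k-2n\ge n\ge e_\alpha$. The same inequalities hold for every triple of charge $n$. So the previous paragraph applies in both directions.
\end{proof}

\subsection{}
We split the masses into two halves:
$$
M_-=\sum_{f\le N}e^{m_f},\qquad M_+=\sum_{f>N}e^{m_f},\qquad \beta=\sum_{f>N}m_f+N\ep .
$$
Fix $s\in\{0,1,2\}$, where $s=0$ means that there is no insertion. We set $\ep_0=0$ and $S_0=0$. Fix also an index $g>N$ and the special position
\begin{equation}\label{special}
x=m_g+\ep .
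\end{equation}
To a tower we attach
$$
z=c_1(D_0),\qquad \cN=M_-^*V_0+M_+^*V_{-1}-\widehat T+e^{-x}S_s .
$$

\begin{Lemma}\label{anom}
{\it On towers of charge $n$ we have $\ch_2(\cN)=-z^2+(\beta+\ep_s)z+\mathrm{const}$, where the constant does not depend on the tower.}
\end{Lemma}
\begin{proof}
Write $V=V_0$, $D=D_0$, $S=S(V)$. By (\ref{That0}),
$$
\cN=\big(M^*V-T(V)\big)-M_+^*D+t^{-1}D^*S+D^*D+e^{-x}S_s .
$$
By (\ref{con}), both $\ch_2(M^*V)$ and $\ch_2(T(V))$ equal $2N\ch_2(V)+N\ep\,c_1(V)$ up to a constant. Next, $\rk D=0$, $\rk S=N$, $c_1(S)=0$, and $\ch_2(S)$ is constant. So the three middle terms contribute
$$
-N\ch_2(D)+c_1(M_+)z,\qquad N\ch_2(D)+N\ep z,\qquad -z^2 .
$$
For $s\neq0$ we have $S_s=S-C_sD$ with $\rk C_s=0$ and $c_1(C_s)=-\ep_s$. So the last term contributes $\ep_sz$ up to a constant.
\end{proof}

\begin{Proposition}\label{wc}
{\it Let $F\in\cH_{\beta+\ep_s}$. The sum of $F(z)\,\Theta(\cN)$ over the towers of level $k$ and charge $n$ does not depend on $k\ge0$.}
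\end{Proposition}
\begin{proof}
In a tower of level $k$ or $k+1$, the character $V_k$ is a tuple of diagrams. We compare the two levels for each fixed $V_k=Y$ with $|Y|=n+Nk(k+1)/2$. Let
$$
r=\rk\Rem-kN=\rk\Add-(k+1)N .
$$
If $r<0$, there are no such towers on either level. Otherwise put $X=e^{u_1}+\dots+e^{u_r}$ and consider the tower
$$
V_k=Y,\qquad D_k=\Rem-X,\qquad D_{k+1}=\Add-tX .
$$
The last equality follows from (\ref{addrem}) and (\ref{Drec}). This tower has charge $n$. The towers of level $k$ with $V_k=Y$ are obtained when $X$ is an $r$-element subset of $\Rem$. Those of level $k+1$ are obtained when $X$ is an $r$-element subset of $t^{-1}\Add$.

We compute how $\cN$ depends on $X$. By the tower relation, $V_{k-l}$ is the sum of $Xh_l$ and a term independent of $X$, where
$$
h_0=0,\qquad h_l=\sum_{i,j\ge0,\ i+j=l-1}t_1^{-i}t_2^{-j}\quad(l\ge1).
$$
By Lemma \ref{tower}, for $s\ne0$ the part of $S_s$ which depends on $X$ is $t_s^{-k}C_sX$. Using (\ref{That}) and (\ref{special}) we obtain
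\begin{equation}\label{NX}
\cN=\cN^\circ+BX+X^*X-\Rem^*X-t^{-1}X^*\Add ,
\end{equation}
where $\cN^\circ$ is independent of $X$ and
$$
B=M_-^*h_k+M_+^*h_{k+1}+e^{-m_g}\big(t_s^{-k-1}-t_s^{-k}\big).
$$
With $t_0=1$ this also covers $s=0$. The character $B$ is effective, because $g>N$ and $h_{k+1}$ contains both $t_1^{-k}$ and $t_2^{-k}$. This is the reason for the choice (\ref{special}). Each weight of $\cN^\circ$ is a weight of $T(Y)$, or of $t^{-1}\Rem^*\Add$, or has the form $a_\alpha-m_f+i\ep_1+j\ep_2$. None of these lies in $\Lambda$.

Remove from (\ref{NX}) the $r$ zero weights on the diagonal of $X^*X$, and put
$$
G(u_1,\dots,u_r)=F(z)\,\Theta(\cN-r)=F(z)\,\Theta(\cN^\circ)\,\frac{\Theta(BX)\prod_{i\ne j}\theta(u_i-u_j)}{\Theta(\Rem^*X)\,\Theta(t^{-1}X^*\Add)} .
$$
The part of $D_0$ which depends on $X$ is $X(h_k-h_{k+1})$. Hence $z=\mathrm{const}-\sum u_i$. By Lemmas \ref{quasi} and \ref{anom} and by (\ref{Hb}), the function $G$ is elliptic in each $u_i$. Since $B$ is effective, its poles in $u_i$ are simple and lie at the weights of $\Rem$ and of $t^{-1}\Add$. In particular they do not depend on the other variables.

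The residue theorem, applied to each variable in turn, gives
\begin{equation}\label{res}
\sum_{u_1,\dots,u_r\in\Rem}\operatorname{Res}G=(-1)^r\sum_{u_1,\dots,u_r\in t^{-1}\Add}\operatorname{Res}G .
\end{equation}
Terms with $u_i=u_j$ for some $i\ne j$ vanish, and each $r$-element subset occurs $r!$ times. On the left, a subset contributes $\theta'(0)^{-r}F(z)\Theta(\cN)$, evaluated on the corresponding tower of level $k$. On the right it contributes $(-\theta'(0))^{-r}F(z)\Theta(\cN)$, evaluated on the corresponding tower of level $k+1$. So (\ref{res}) is the required equality.
\end{proof}

\section{The blow-up equations}
\subsection{}
Put $\phi_f=0$ for $f\le N$ and $\phi_f=1$ for $f>N$. For $\lambda\in\mathbb{Z}^N$ with $\sum\lambda_\alpha=0$, the parameters of the two charts are
$$
p^1_\lambda=(\ep_1,\ \ep_2-\ep_1,\ a+\ep_1\lambda,\ m+\ep_1\phi),\qquad
p^2_\lambda=(\ep_1-\ep_2,\ \ep_2,\ a+\ep_2\lambda,\ m+\ep_2\phi).
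$$
They satisfy (\ref{con}) and are generic. We also put
\begin{align*}
A_\lambda&=\Theta\Big(\sum_{\alpha,f}e^{a_\alpha-m_f}L(\lambda_\alpha-\phi_f)-\sum_{\alpha,\gamma}e^{a_\alpha-a_\gamma}L(\lambda_\alpha-\lambda_\gamma)\Big),\\
z_{\lambda,d}&=\sum_\alpha\lambda_\alpha a_\alpha+\tfrac12|\lambda|^2\ep+d_1\ep_1+d_2\ep_2 .
\end{align*}

\begin{Theorem}\label{main}
{\it Let $N\ge1$ and $n\ge0$. With all sums taken over $\lambda$ and $d_1,d_2\ge0$ such that $|\lambda|^2/2+d_1+d_2=n$, we have
\begin{align}
\sum F(z_{\lambda,d})\,A_\lambda\,E_{d_1}(p^1_\lambda)\,E_{d_2}(p^2_\lambda)&=F(0)\,E_n(p),&&F\in\cH_\beta,\label{b0}\\
\sum F(z_{\lambda,d})\,A_\lambda\,\cW_{d_1}(x;p^1_\lambda)\,E_{d_2}(p^2_\lambda)&=F(0)\,\cW_n(x;p),&&F\in\cH_{\beta+\ep_1},\label{b1}\\
\sum F(z_{\lambda,d})\,A_\lambda\,E_{d_1}(p^1_\lambda)\,\cW_{d_2}(x;p^2_\lambda)&=F(0)\,\cW_n(x;p),&&F\in\cH_{\beta+\ep_2}.\label{b2}
\end{align}}
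\end{Theorem}
\begin{proof}
We evaluate the sum in Proposition \ref{wc} at $k=0$ and at $k\ge3n$.

At level $0$ we have $D_0=0$, $z=0$, $\widehat T=T(Y)$ and $S_1=S_2=S(Y)$. So the tower $Y$ contributes $F(0)Z(Y)$ if $s=0$, and $F(0)Z(Y)\Theta(e^{-x}S(Y))$ otherwise.

At level $k\ge3n$ the towers are given by (\ref{big}). Put $d_c=|Y^c|$ for $c=1,2$. Comparing (\ref{big}) with (\ref{loc}), we see that $S_c$ is the character $S(Y^c)$ computed with the parameters $p^c_\lambda$. The character $L(\kappa)-L(\kappa-1)$ has rank $\kappa$ and $c_1=\kappa(\kappa-1)\ep/2$. This gives $z=z_{\lambda,d}$. By the definition of $\widehat T$ in (\ref{That}),
$$
\widehat T=\sum_{\alpha,\gamma}e^{a_\alpha-a_\gamma}L(\lambda_\alpha-\lambda_\gamma)+T(Y^1)+T(Y^2),
$$
where $T(Y^c)$ is computed with $p^c_\lambda$. In $M_-^*V_0+M_+^*V_{-1}$ the boxes of $Y^c$ are multiplied by $(M_-+t_cM_+)^*$, which is $M^*$ for the parameters $p^c_\lambda$. Therefore the tower contributes
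$$
F(z_{\lambda,d})\,A_\lambda\,Z(Y^1)\,Z(Y^2)\,\Theta(e^{-x}S_s).
$$
For $s=0$, Proposition \ref{wc} is now exactly (\ref{b0}).

Let $s=1$ and $x=m_g+\ep$ with $g>N$. For the parameters $p$, every term of the second sum in (\ref{wil}) contains the factor $\theta(x-\ep-m_g)=0$, and its other factors are finite. For the parameters $p^1_\lambda$ the corresponding factor is $\theta(x-\ep_2-(m_g+\ep_1))$, which vanishes at the same point. So only the first sum in (\ref{wil}) survives on both sides of (\ref{b1}). Proposition \ref{wc} then proves (\ref{b1}) at the $N$ points $x=m_g+\ep$, $g>N$.

By Lemma \ref{reg}, the difference of the two sides of (\ref{b1}) is entire in $x$ and has the quasiperiods of $\theta(x)^N$. A nonzero function of this kind has exactly $N$ zeros modulo $\Lambda$, and their sum lies in $\Lambda$. Our $N$ zeros are distinct modulo $\Lambda$, and their sum is $\beta\notin\Lambda$. Hence the difference vanishes identically. The proof of (\ref{b2}) is the same, with $s=2$.
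\end{proof}

\begin{Note}
The functions $E_n$ and $\cW_n$ are symmetric in the masses. So the theorem holds for any choice of the $N$ indices with $\phi_f=1$. A basis of $\cH_b$ is given by the series
$$
\sum_{j\in\mathbb{Z}+c}\exp\big(2\pi i\tau j^2+2\pi ij(2z-b)\big),\qquad c=0,\tfrac12 .
$$
In this basis (\ref{b0}) takes the form of the unity equation of \cite{G3,G4}. The insertion in the chart $s$ shifts the argument of the theta series by $-\ep_s$.
\end{Note}

\section{A recursion for the elliptic genera}
\subsection{}
Fix $n\ge1$. For $s=0,1,2$ let $R_s(F)$ be the left side of (\ref{b0}), (\ref{b1}), (\ref{b2}) respectively, with the two terms $\lambda=0$, $(d_1,d_2)=(n,0),(0,n)$ omitted. These expressions involve only the functions $E_d$ and $\cW_d$ with $d<n$. For $s=1,2$ we put, using (\ref{fbu}),
\begin{align*}
K_s&=\frac{\theta(n\ep-\beta-\ep_s)\,\theta(n\ep_s-\beta)}{\theta(n\ep-\beta)\,\theta(n\ep_s-\beta-\ep_s)},\\[2mm]
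Q_s&=\frac{\omega(x)\,\theta(n\ep-\beta-\ep_s)\,R_0(F_{\beta,n\ep_s})-\theta(n\ep-\beta)\,R_s(F_{\beta+\ep_s,n\ep_s})}{\theta(n\ep-\beta)\,\theta(n\ep_s)\,\theta(n\ep_s-\beta-\ep_s)} .
\end{align*}

\begin{Theorem}\label{rec}
{\it For $n\ge1$ and $s=1,2$ we have
\begin{equation}\label{recW}
\cW_n=K_s\,\omega\,E_n+Q_s .
\end{equation}
For $n\ge2$ the function $K_1-K_2$ is not identically zero, and
\begin{equation}\label{recE}
E_n=\frac{Q_2-Q_1}{\omega\,(K_1-K_2)} .
\end{equation}
Consequently the equations of Theorem \ref{main} have exactly one meromorphic solution with $E_0=1$, $\cW_0=\omega$ and $E_1$ given by (\ref{E1}).}
\end{Theorem}
\begin{proof}
Let $\{s,s'\}=\{1,2\}$ and put $E'=E_n(p^{s'}_0)$. We have $A_0=1$, and for $\lambda=0$ the function $\cW_0$ equals $\omega$ in both charts. The functions $F_{b,n\ep_s}$ vanish at $z=n\ep_s$, so they remove the term with $d_s=n$. Equation (\ref{b0}) with $F=F_{\beta,n\ep_s}$ reads
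$$
\theta(n\ep_{s'}-n\ep_s)\,\theta(n\ep-\beta)\,E'+\theta(n\ep_s)\,\theta(n\ep_s-\beta)\,E_n+R_0(F)=0 .
$$
The equation with the insertion in the chart $s$ and $F=F_{\beta+\ep_s,n\ep_s}$ reads
$$
\theta(n\ep_{s'}-n\ep_s)\,\theta(n\ep-\beta-\ep_s)\,\omega E'+\theta(n\ep_s)\,\theta(n\ep_s-\beta-\ep_s)\,\cW_n+R_s(F)=0 .
$$
Eliminating $E'$ gives (\ref{recW}).

The variables $\ep_1,\ep_2,\beta$ are independent on the space (\ref{con}). The function $K_1$ has a pole at $\beta=(n-1)\ep_1$. The poles of $K_2$ in $\beta$ lie at $n\ep$ and $(n-1)\ep_2$ modulo $\Lambda$. So $K_1\ne K_2$ for $n\ge2$, and (\ref{recE}) follows from the two equations (\ref{recW}).

This derivation uses only the equations of Theorem \ref{main} and the values of $E_0$ and $\cW_0$. Formula (\ref{recW}) determines $\cW_1$ from $E_1$. Formulas (\ref{recE}) and (\ref{recW}) then determine $E_n$ and $\cW_n$ for $n\ge2$ by induction.
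\end{proof}

\subsection{}
For M-strings we have $N=1$, so $a_1=0$, $m_1=-\beta$, $m_2=\beta-\ep$, and only $\lambda=0$ occurs. Here
$$
E_1=\frac{\theta(\beta)\,\theta(\ep-\beta)}{\theta(\ep_1)\,\theta(\ep_2)} .
$$
At $n=1$ we have $Q_s=0$ and $K_1=K_2$, and (\ref{recW}) gives
$$
\cW_1(x)=\theta(x)\,\frac{\theta(\ep_1-\beta)\,\theta(\ep_2-\beta)}{\theta(\ep_1)\,\theta(\ep_2)} .
$$
This agrees with the direct evaluation of (\ref{wil}) at $x=\beta$.

For $N=1$, multiplying $E_n$ and $\cW_n$ by $c^n$, with $c$ a constant, preserves all the equations. So the initial value $E_1$ cannot be omitted from Theorem \ref{rec}.

\subsection{}
Uniqueness turns symmetries of the equations into symmetries of the elliptic genera. We give one example, which is not visible term by term in the sum over diagrams. It is an elliptic analogue of the comparison of stable and co-stable ADHM data in \cite{Ohk}. Let
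$$
\check p=(\ep_1,\ \ep_2,\ -a_\alpha,\ -m_f-\ep).
$$

\begin{Corollary}
{\it For all $n$ we have $E_n(\check p)=E_n(p)$ and $\cW_n(-x;\check p)=(-1)^N\cW_n(x;p)$.}
\end{Corollary}
\begin{proof}
Apply Theorem \ref{main} at $\check p$, with $\phi$ replaced by $1-\phi$ and $\lambda$ by $-\lambda$. The parameters of the charts become the reflections of $p^1_\lambda$ and $p^2_\lambda$. The quantities $\beta$ and $z_{\lambda,d}$ do not change. In $A_\lambda$ the second sum does not change. By (\ref{L}), the first sum is replaced by its dual, and its rank $N|\lambda|^2$ is even. So $A_\lambda$ does not change either. Therefore the functions $E_n(\check p)$ and $(-1)^N\cW_n(-x;\check p)$ satisfy (\ref{b0})--(\ref{b2}). For $n=0$ they equal $1$ and $\omega$.

It remains to compare the values of $E_1$. By (\ref{con}), the function
$$
\frac{\prod_f\theta(u-m_f)}{\prod_\alpha\theta(u-a_\alpha)\,\theta(a_\alpha-u-\ep)}
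$$
is elliptic in $u$. By (\ref{E1}), the sums of its residues at the points $a_\alpha$ and at the points $a_\alpha-\ep$ are $cE_1(p)$ and $-cE_1(\check p)$, with the same constant $c\ne0$. Hence $E_1(\check p)=E_1(p)$, and Theorem \ref{rec} applies.
\end{proof}

For $N=2$ the change $a\to-a$ is a permutation. So $E_n$ is invariant under permutations of the four variables $m_f+\ep/2$ and under the simultaneous change of their signs. These transformations form the Weyl group of $\mathfrak{so}(7)$, the expected flavor algebra of this theory.

\end{document}
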